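# The critical distance for global control of multistability by soft impacts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two multistable, harmonically forced oscillators can lose attractors when they are placed close enough to collide. We determine when this control is complete, for Duffing and bi-linear oscillators with weak damping and weak forcing. There is an explicit critical distance, which depends on the phase shift of the excitation but not on the stop. Below it, every solution stops impacting in finite time and converges to one periodic state. Above it, apart from finitely many borderline distances, a second periodic solution exists for every stop. The critical distance can be smaller than the one at which the competing non-impacting attractors disappear. Between the two there is an impacting periodic solution, and we give an explicit criterion for its stability.

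## 1. Introduction

Coexisting attractors make the response of a machine depend on its initial state, and many methods aim to remove the unwanted ones [1]. For impacting systems these include linear augmentation [2] and delayed feedback [3]. Brzeski, Pavlovskaia, Kapitaniak and Perlikowski [4] proposed a passive method, in which two oscillators collide through a spring and a damper. A pair of attractors is destroyed when the distance becomes too small to accommodate it. Their simulations show that a single state can remain, and that tuning the stop can suppress impacting attractors. Páez Chávez, Brzeski and Perlikowski [5] continued the study by numerical path-following. To our knowledge, no result guarantees convergence from all initial states, or identifies the parameters for which such convergence is impossible.

Several established tools bear on this question. Resonances of weakly forced oscillators are governed by the subharmonic Melnikov function, that is, by a balance of work [6–8]. Shallow soft impacts are described by maps with a $3/2$-power singularity [9,10]. Recent studies treat resonant and weakly damped grazing of rigid impact oscillators [11,12]. Our global argument combines the work balance with LaSalle's invariance idea [13] and with decrease of energy over finite time windows, as in [14].

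In this paper we find the exact region of distances and phase shifts in which the method of [4] works globally, in the limit of weak damping and forcing. The nonlinearity and the stop are not assumed small. The rule of [4], which follows only pairs of attractors, turns out to be insufficient: pairs made of an attractor and a saddle also shape the boundary.

Section 2 states the main theorem and proves global convergence for Duffing oscillators. Section 3 treats bi-linear oscillators. Section 4 constructs the impacting solution and decides its stability. Section 5 gives the conclusions.

## 2. Duffing systems

### 2.1. Model of the system

We take the model of [4] with unit masses, damping $c=\varepsilon$ and forcing amplitude $F=\varepsilon f$:

$$
\begin{aligned}
\ddot x_1+g(x_1)+F_C&=\varepsilon\,(f\sin\omega t-\dot x_1),\\
\ddot x_2-g(-x_2)-F_C&=\varepsilon\,(f\sin(\omega t+\varphi)-\dot x_2).
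\end{aligned}\tag{1}
$$

Put $u=x_1-x_2-d$ and $u_+=\max(u,0)$. The contact force is $F_C=k_cu+c_c\dot u$ for $u\ge0$, and zero otherwise. The parameters $f,d,k_c,c_c$ are positive and fixed, and $\varepsilon>0$ is small. For Duffing oscillators $g(x)=k_1x+k_2x^3$ with $k_1,k_2>0$. We assume $\omega>\omega_0=\sqrt{k_1}$.

Almost everywhere $F_C=k_cu_++c_c\frac{d}{dt}u_+$. Replacing the velocities by $\dot x_1+c_cu_+$ and $\dot x_2-c_cu_+$ therefore makes (1) locally Lipschitz. Solutions are unique and depend continuously on the data and on $\varepsilon$.

Let $V(x)=\int_0^xg$. The total energy

$$H=\tfrac12(\dot x_1^2+\dot x_2^2)+V(x_1)+V(-x_2)+\tfrac12k_cu_+^2$$

satisfies

$$
\dot H=\varepsilon\mathcal P-c_c\big(\tfrac{d}{dt}u_+\big)^2,\qquad
\mathcal P=f\dot x_1\sin\omega t+f\dot x_2\sin(\omega t+\varphi)-\dot x_1^2-\dot x_2^2. \tag{2}
$$

A *free motion* is a solution with $\varepsilon=0$ and no stop. Let $T(E)$ be the period of $\ddot x+g(x)=0$ at energy $E>0$. We use four properties.

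- **(G1)** The function $g$ is increasing, locally Lipschitz and smooth near $[0,\infty)$. Also $g'(0)=\omega_0^2$, $g''(0)=0$ and $xg(x)\ge2V(x)\ge\omega_0^2x^2$.
- **(G2)** The period $T$ is non-increasing and at most $2\pi/\omega_0$. Where $T<2\pi/\omega_0$ we have $T'<0$. Orbits with $T=2\pi/\omega_0$ are sinusoidal.
- **(G3)** On each orbit, $x\ge0$ on a closed time interval of at least half a period.
- **(G4)** If $x_-<0<x_+$ and $V(x_-)=V(x_+)$, then $x_-+x_+=0$ or $g(x_-)+g(x_+)<0$.

For the Duffing force, (G1) is immediate, and (G3) and (G4) follow from oddness. Property (G2) follows from the period at amplitude $A$,

$$T=4\int_0^{\pi/2}\big[k_1+\tfrac12k_2A^2(1+\sin^2\vartheta)\big]^{-1/2}d\vartheta .$$

### 2.2. Notations for the periodic solutions

A *resonance* is an integer $n\ge1$ such that $P=2\pi n/\omega$ is less than $2\pi/\omega_0$ and equals $T(E_n)$ for some $E_n$. There are finitely many resonances. Let $X=X_n$ be the corresponding free motion, with its maximum $A_n$ at $t=P/4$. It is even about $P/4$ and strictly increasing on $[-P/4,P/4]$. Define

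$$
a_n=\frac2P\int_0^PX\cos\omega(t-P/4)\,dt,\qquad
B_n=\frac{f\omega|a_n|}2,\qquad
D_n=\frac1P\int_0^P\dot X^2dt .
$$

We call $n$ *active* if $B_n>D_n$, and then put

$$\alpha_n=\arccos(D_n/B_n)\in(0,\pi/2).$$

We assume that some resonance is active and that $B_n\ne D_n$ for all resonances.

Every pair of free motions with both energies equal to $E_n$ has the form

$$
x_1=X(t-t_0+\sigma),\qquad x_2=-X(t_0+\sigma-t),\qquad |\sigma|\le P/4. \tag{3}
$$

Let $p_i$ be the time average of the terms of $\mathcal P$ belonging to oscillator $i$. Only the harmonic of frequency $\omega$ receives work from the excitation. For an active resonance this gives

$$p_i=B_n(\cos\theta_i-\cos\alpha_n), \tag{4}$$

where

$$\theta_1=\pi-\tfrac{n\pi}2-\omega(t_0-\sigma),\qquad \theta_2=\tfrac{n\pi}2-\varphi-\omega(t_0+\sigma).$$

If $a_n<0$, add $\pi$ to both angles. Every other free motion has $p_i<0$, except rest. Indeed, it either has no harmonic of frequency $\omega$ or lies on a resonance with $B_n<D_n$.

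Let $\varphi_n\in[0,\pi]$ be the distance from $(n+1)\pi-\varphi$ to $2\pi\mathbb Z$. The reflection $(x_1,x_2)\mapsto(-x_2,-x_1)$, combined with a time shift, changes $\varphi$ to $-\varphi$ in (1). For any given $n$ we may therefore assume

$$\theta_2-\theta_1\equiv\varphi_n-2\omega\sigma\pmod{2\pi}. \tag{5}$$

The subharmonic Melnikov theorem [6, §4.6] gives, for each active $n$, two $P$-periodic orbits of the isolated oscillator within $O(\varepsilon)$ of the free motions with $p_i=0$. The one with $\theta_i=\alpha_n$ is a sink and the one with $\theta_i=-\alpha_n$ is a saddle.

Since $0<\omega_0<\omega$, the implicit function theorem also gives a $2\pi/\omega$-periodic solution $x_i^*=O(\varepsilon)$. We call $(x_1^*,x_2^*)$ the *small state*. It is non-impacting for small $\varepsilon$.

### 2.3. Non-impacting states and the critical distance

**Lemma 1.** *Consider a pair of free motions, one of which has energy $E_n$.*

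*(a) If the other has a different energy, then $\sup_{t\ge0}(x_1-x_2)\ge A_n$.*

*(b) For the pair (3), $\max(x_1-x_2)=2X(|\sigma|)$. If $0<\sigma<P/4$, the maximum is attained only at $t\equiv t_0 \pmod P$.*

*Proof.* (a) Both $x_1$ and $-x_2$ solve $\ddot y+g(y)=0$. The claim is clear if one of them is at rest. Otherwise the one with larger energy has maximum at least $A_n$ and, by (G2), a strictly shorter period.

Sample the other motion at these maxima. Its phase advances each time by a fixed fraction of a turn, strictly between 0 and 1. The sampled phases are thus dense, or form a regular polygon with at least two vertices. In both cases they meet every closed half-circle. By (G3), one of the sampled values is non-negative.

(b) With $s=t-t_0$, the difference is $e(s)=X(\sigma+s)+X(\sigma-s)$. At a critical point the two velocities agree, and hence so do the potential energies. If the positions also agree, then $2s\equiv0\pmod P$ and $e=2X(\pm\sigma)$. Otherwise (G4) gives $e=0$ or $\ddot e>0$. The claim follows because $X$ increases on $[-P/4,P/4]$ and $X(0)\ge0$ by (G3). ∎

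For active $n$ define

$$
d_n^-=2X_n\!\Big(\frac{(\varphi_n-2\alpha_n)_+}{2\omega}\Big),\qquad
d_n^+=2X_n\!\Big(\frac{\varphi_n}{2\omega}\Big). \tag{6}
$$

By (5) and Lemma 1, in the limit $\varepsilon\to0$ two sinks of resonance $n$ fit without impacts when $d>d_n^+$. A sink and the small orbit fit when $d>A_n$. If $\varphi_n>2\alpha_n$, then $d_n^-$ is the distance at which a sink and a saddle graze. Put

$$
d_0(\varphi)=\min_{n\text{ active}}\min\{A_n,d_n^+\},\qquad
\boxed{\,d_*(\varphi)=\min_{n\text{ active}}\min\{A_n,d_n^-\}.\,}
$$

The rule of [4], applied to these attractors, leaves only the small state when $d<d_0$. The true threshold is $d_*\le d_0$.

**Theorem 1.** *Fix all parameters except $\varepsilon$. For all sufficiently small $\varepsilon>0$ the following statements hold.*

*(i) If $d<d_*(\varphi)$, every solution of (1) converges exponentially to the small state. There are no impacts after the time $C\varepsilon^{-1}\big(1+\log(1+H(0))\big)$, with $C$ independent of $\varepsilon$ and of the solution.*

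*(ii) If $d>d_*(\varphi)$ and $d$ is none of the numbers $d_n^+$, there is a second periodic solution, whose amplitude does not tend to zero with $\varepsilon$. It can be chosen asymptotically stable if $d>d_0(\varphi)$. It can also be chosen so if $c_c/k_c$ is below a positive threshold given by Theorem 2.*

If $d>d_0$, part (ii) follows from the non-impacting pairs of attractors just described. In every other case of (ii), $d_n^-<d<d_n^+$ for some active $n$. Section 4 treats this case.

### 2.4. Proof of global convergence

Let $d<d_*(\varphi)$. Constants below do not depend on $\varepsilon$.

**Step 1: an absorbing set.** Put

$$\Phi=\sum_i\big(x_i\dot x_i+\tfrac\varepsilon2x_i^2\big)+c_c\big(\tfrac12u_+^2+d\,u_+\big).$$

By (G1), $|\Phi|\le CH$. From (1),

$$
\begin{aligned}
\dot\Phi={}&\dot x_1^2+\dot x_2^2-x_1g(x_1)+x_2g(-x_2)-k_c(u_+^2+d\,u_+)\\
&+\varepsilon f\big(x_1\sin\omega t+x_2\sin(\omega t+\varphi)\big).
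\end{aligned}
$$

Together with (2) and (G1), this gives

$$\tfrac{d}{dt}\big(H+\tfrac\varepsilon2\Phi\big)\le\varepsilon\big(-H+C\sqrt H\big).$$

For small $\varepsilon$, the quantity $H+\varepsilon\Phi/2$ lies between $H/2$ and $2H$. Hence $H(t)\le4H(0)e^{-\varepsilon t/4}+C$. There is thus a constant $H_1$ such that $H\le H_1$ after a time of the order stated in (i).

**Step 2: motions that lose no energy in the stop.** Set $\varepsilon=0$, and suppose $H>0$ is constant for $t\ge0$. We show that $\mathcal P$ has negative mean. By (2), $u_+$ is constant.

Suppose $u\equiv u_0>0$. Then $y_1=x_1$ and $y_2=-x_2$ both solve $\ddot y+g(y)+k_cu_0=0$, and their sum is the constant $d+u_0$. They have a common period, so $g(y_1)$ and $g(y_2)$ have the same mean. Hence $y_1=y_2>0$ at some instant. At that instant $\ddot y_1+\ddot y_2<0$, a contradiction.

Both motions are therefore free, and $x_1-x_2\le d$. If neither lies on an active resonance, then $p_1+p_2<0$.

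If one lies on an active resonance $n$, so does the other, by Lemma 1(a) and $d<A_n$. Lemma 1(b) and $d<d_n^-$ then give $2\omega|\sigma|<\varphi_n-2\alpha_n$. By (5), the distance from $\theta_2-\theta_1$ to $2\pi\mathbb Z$ exceeds $2\alpha_n$. Thus

$$p_1+p_2\le2B_n\Big(\Big|\cos\frac{\theta_2-\theta_1}2\Big|-\cos\alpha_n\Big)<0 .$$

**Step 3: uniform loss of energy.** Fix $H_0\in(0,H_1)$. Consider the compact set of states with $H_0\le H\le H_1$, together with all phases of the excitation. Start the $\varepsilon=0$ system at a point of this set. There are two cases.

- If $H$ is not constant, it drops by a positive amount over some time $L\ge1$.
- If $H$ is constant, Step 2 gives $L\ge1$ with $\int_0^L\mathcal P\,dt<0$.

In either case, continuous dependence and (2) give a neighbourhood of the point and a number $\delta>0$ such that

$$H(L)\le H(0)-\delta\varepsilon$$

for all starting points in that neighbourhood and all small $\varepsilon$. A finite subcover gives one $\delta$, one range of $\varepsilon$ and a bound $L\le L_0$.

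After Step 1, every solution therefore reaches $H<H_0$ within a further time $O(1/\varepsilon)$. Any later excursion above $H_0$ lasts at most $L_0$. Since $\dot H\le\varepsilon f^2/2$, we have $H\le2H_0$ from then on, if $\varepsilon$ is small.

**Step 4: convergence.** Choose $H_0$ so small that $H\le2H_0$ excludes contact. Then $y=x_1-x_1^*$ eventually satisfies

$$\ddot y+\varepsilon\dot y+g(y)=-\Delta,\qquad \Delta=g(x_1^*+y)-g(x_1^*)-g(y).$$

Since $g''(0)=0$ and $x_1^*=O(\varepsilon)$, we have $|\Delta|\le C\varepsilon(\sqrt{H_0}+\varepsilon)|y|$. The function

$$\Lambda=\tfrac12\dot y^2+V(y)+\tfrac\varepsilon2y\dot y+\tfrac{\varepsilon^2}4y^2$$

is comparable to $y^2+\dot y^2$ in this region. For small $H_0$ and $\varepsilon$,

$$\dot\Lambda=-\tfrac\varepsilon2\big(\dot y^2+yg(y)\big)-\big(\dot y+\tfrac\varepsilon2y\big)\Delta\le-\tfrac\varepsilon2\Lambda .$$

The same argument applies to $-x_2$. This proves (i). ∎

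### 2.5. Reduction of the number of solutions

For Duffing oscillators,

$$X=A_n\operatorname{cn}\big(\Omega(t-P/4),k\big),\qquad \Omega^2=k_1+k_2A_n^2,\qquad k^2=\frac{k_2A_n^2}{2\Omega^2}.$$

The Fourier series of $\operatorname{cn}$ gives $a_n=0$ for even $n$. For odd $n$ it gives

$$a_n=\frac{\pi A_n}{kK}\operatorname{sech}\frac{n\pi K'}{2K},$$

where $K,K'$ are the complete elliptic integrals. Every odd $n<\omega/\omega_0$ is therefore active once $f$ is large enough.

With $m$ active resonances, the uncoupled pair has at least $(m+1)^2$ attractors, and $m$ can be arbitrarily large. Since $2\alpha_n<\pi$, we always have $d_*(\pi)>0$. Anti-phase forcing and any stop at a distance below $d_*(\pi)$ thus reduce all these attractors to one.

In contrast, $X(0)=0$ gives $d_*(\varphi)=0$ whenever $|\varphi|\le2\max_n\alpha_n$, with $\varphi$ taken in $[-\pi,\pi]$.

For illustration, take $k_1=1$, $k_2=0.01$, $\omega=1.3$ and $F/c=20$, as in [4]. The formulas give $A_1\approx9.7$ and $2\alpha_1\approx1.8$.

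- At $\varphi=\pi$, we have $d_*=d_0=A_1$. This is close to the value of about 10 at which the mixed states disappear in [4].
- At $\varphi=\pi/2$, we still have $d_0=A_1$, but $d_*=0$.

The control is also robust. The estimates in Steps 1, 3 and 4 are uniform under small changes of the parameters, including a mismatch in $k_1,k_2,f$ between the two oscillators. The admissible mismatch in (i) does not shrink with $\varepsilon$.

## 3. Bi-linear oscillators

The second model of [4] is (1) with

$$g(x)=k_1x+k_2\min(x+d_1,0),\qquad k_1,k_2,d_1>0 .$$

We verify the four properties. For $x<-d_1$ we have $xg-2V=-k_2d_1(x+d_1)>0$, and (G1) follows.

Orbits with maximum $A\le d_1$ are sinusoidal. For $A>d_1$, put $\omega_1=\sqrt{k_1+k_2}$ and $q=\sqrt{A^2-d_1^2}/(\omega_0d_1)$. Adding the times spent in the two linear zones gives

$$T=\frac{2\pi}{\omega_0}-\frac2{\omega_0}\arctan(\omega_0q)+\frac2{\omega_1}\arctan(\omega_1q).$$

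Its derivative in $q>0$ is negative, which proves (G2). The positive part of each orbit lasts $\pi/\omega_0\ge T/2$, which proves (G3).

The function $g^2-2k_1V$ vanishes for $x\ge-d_1$ and has derivative $2k_2g<0$ for $x<-d_1$. So, at equal potential energy, either $x_-=-x_+$ or $|g(x_-)|>g(x_+)$. This proves (G4).

Resonant orbits cross the corner of $g$ transversally. Their return maps are therefore smooth, which is what the Melnikov theorem and Section 4 require.

**Corollary.** *Theorem 1 holds for the bi-linear pair with $\omega>\omega_0$, and*

$$
d_n^-=2A_n\cos\frac{\omega_0\,[\,n\pi-(\varphi_n-2\alpha_n)_+]}{2\omega},\qquad
d_n^+=2A_n\cos\frac{\omega_0\,(n\pi-\varphi_n)}{2\omega}.
$$

The formulas follow from (6), because $X(t)=A_n\cos\omega_0(t-P/4)$ on $[0,P/4]$. Since $n\omega_0<\omega$, we get $d_*(\varphi)>0$ for every $\varphi$. Unlike the Duffing pair, the bi-linear pair can be made globally monostable at every phase shift.

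## 4. Coexistence of impacting and non-impacting solutions

This section covers both models. Fix an active $n$ with $d_n^-<d<d_n^+$, and drop the index $n$. Define $\sigma\in(0,P/4)$ by $2X(\sigma)=d$, and put

$$
\psi=\varphi_n-2\omega\sigma\in(0,2\alpha),\qquad v=\dot X(\sigma)>0,\qquad g_0=g(d/2),\qquad g_1=g'(d/2),
$$

$$
\kappa=k_cv,\qquad \gamma=c_cg_0,\qquad r=c_c/k_c,\qquad h=-T'(E_n)>0 .
$$

Let $\theta\in(0,\pi/2)$ solve

$$\cos\theta\cos\tfrac\psi2-\cos\alpha=\frac{rg_0}{v}\sin\theta\sin\tfrac\psi2 . \tag{7}$$

The left side minus the right side is positive at $0$, is negative at $\pi/2$, and has negative derivative. The root is therefore unique and simple.

**Theorem 2.** *For every stop and all sufficiently small $\varepsilon>0$, system (1) has a $P$-periodic solution with exactly one impact per period. As $\varepsilon\to0$ it tends to the pair (3) with $\theta_{1,2}=\theta\mp\psi/2$. It is asymptotically stable if*

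$$v^3>r\,g_0B\sin\tfrac\psi2\,\big(\sin\theta+r\omega\cos\theta\big), \tag{8}$$

*and unstable if the strict opposite inequality holds. Condition (8) is equivalent to $c_c/k_c<r_*$ for a unique $r_*\in(0,\infty)$.*

The last claim follows from (7). As $r$ increases, $\theta$ decreases and $r\sin\theta$ increases. The right side of (8) thus increases strictly from $0$ to $\infty$.

Below, upper signs refer to $i=1$ and lower signs to $i=2$.

### 4.1. The return map

Take the pair (3) named in the theorem as reference. At $t_0$ it has

$$x_i=\pm d/2,\qquad \dot x_i=v,\qquad \ddot x_i=\mp g_0 .$$

Label nearby solutions of the uncoupled forced equations by $y=(\tau_1,E_1,\tau_2,E_2)$. Here $\tau_i$ is the upward zero crossing of $x_i$ adjacent to $t_0$, and $E_i$ is the energy at that crossing. At a fixed time near $t_0$, the labels are smooth coordinates on the state space. For $\varepsilon=0$ they preserve area in the phase plane of each oscillator.

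Passing to the next crossing and subtracting $P$ from the time gives a smooth map

$$
\mathcal F:\ (\tau_i,E_i)\mapsto\big(\tau_i+T(E_i)-P+\varepsilon q_i,\ E_i+\varepsilon m_i\big). \tag{9}
$$

At $\varepsilon=0$ and $E_i=E_n$ we have $m_i=Pp_i$, with $\theta_i=\text{const}-\omega\tau_i$ in (4). By Liouville's formula, each $2\times2$ Jacobian has determinant $\exp(-\varepsilon\cdot\text{return time})$.

Let $G(y,\varepsilon)$ be the maximum of $x_1-x_2$ near $t_0$ along the uncoupled solution. It is attained at a time $t_m$, with second derivative $-\beta<0$. On the reference pair, $\beta=2g_0$. The next lemma is the form of the $3/2$-power map [9,10] that we need.

**Lemma 2.** *If $G=d+\xi^2$ with small $\xi>0$, the contact replaces $y$ by $y+\xi^3R(\xi,y,\varepsilon)$. The function $R$ is smooth up to $\xi=0$, and*

$$R(0,y,0)=J(y)U(y),\qquad J=\tfrac43\sqrt{2/\beta}.$$

*Here $U$ is the variation $(\delta x_i,\delta\dot x_i)=\mp(c_c,k_c)$ at time $t_m$, expressed in labels.*

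*Proof.* Treat $\xi$ as independent, with distance $G-\xi^2$. Put $t=t_m+\xi\rho$, and write the solution in contact as the uncoupled solution plus $\xi^3w_i(\rho)$. Then $u=\xi^2\eta$, where $\eta=\eta_0+\xi(w_1-w_2)$. The function $\eta_0$ is smooth and equals $1-\beta\rho^2/2$ at $\xi=0$. The equations become

$$w_i''=\mp(c_c\eta'+\xi k_c\eta)-\varepsilon\xi w_i'+O(\xi^2),$$

with a smooth remainder and with $w_i=w_i'=0$ at entry. At $\xi=0$ the entry and exit points are simple zeros of $\eta$, so they depend smoothly on the parameters. One integration from the entry point gives

$$w_i'=\mp c_c\eta\mp\xi k_c\!\int\!\eta\,d\rho-\varepsilon\xi w_i+O(\xi^2).$$

At exit $\eta=0$ and $\int\eta\,d\rho=J+O(\xi)$. The changes of displacement and velocity, $\xi^3w_i$ and $\xi^2w_i'$, are thus $\xi^3$ times smooth functions. At $\xi=\varepsilon=0$ these functions equal $\mp Jc_c$ and $\mp Jk_c$. The labels depend smoothly on the state, and the lemma follows. ∎

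Concavity of $x_1-x_2$ excludes a second contact near $t_0$, and Lemma 1(b) excludes contact elsewhere in the period. The time-$P$ map of (1) is therefore locally conjugate to

$$\Pi(y)=\mathcal F(y+\xi^3R),\qquad \xi=\sqrt{G-d}.$$

### 4.2. Existence

Set $\varepsilon=\mu^3$, $\xi=\mu s$ and $E_i=E_n+\varepsilon e_i$. Divide the four equations $\Pi(y)=y$ by $\varepsilon$, and add the equation $G=d+\mu^2s^2$. This system is smooth in $(\tau_1,\tau_2,e_1,e_2,s,\mu)$.

At $\mu=0$, the last equation fixes $\tau_2-\tau_1$, and its derivative in that variable is $v\ne0$. Thus $\theta_2-\theta_1=\psi$.

The energy components of $U$ are $-(\kappa+\gamma)$ and $\kappa-\gamma$. With $j=Js^3$, the two energy equations read

$$PB(\cos\theta_i-\cos\alpha)=j(\gamma\pm\kappa).$$

For $\theta_{1,2}=\theta\mp\psi/2$ they are equivalent to (7) together with

$$j\kappa=PB\sin\theta\sin\tfrac\psi2>0 . \tag{10}$$

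The two time equations then determine $e_1$ and $e_2$, each with coefficient $-h\ne0$.

The Jacobian is block triangular, and it is invertible because the root of (7) is simple. The implicit function theorem gives a fixed point with $\xi>0$ for all small $\varepsilon>0$.

### 4.3. Stability

Let $\ell=\frac32J\xi$, which has order $\varepsilon^{1/3}$. Let $N$ be block diagonal, with blocks $\begin{pmatrix}0&-h\\0&0\end{pmatrix}$ in the labels. Then $N^2=0$.

The derivative of the contact map is

$$I+\xi\big(\tfrac32R+\tfrac12\xi R_\xi\big)\,dG+\xi^3R_y .$$

At the fixed point we therefore have

$$D\Pi=(I+N)(I+Z),\qquad Z=\varepsilon K_\varepsilon+\ell\,U_\varepsilon W_\varepsilon ,$$

where $U_\varepsilon\to U$, the row vector $W_\varepsilon$ tends to $W=dG$, and

$$K_\varepsilon\to K=K^{f}+j\,DU+j\,U\,dJ/J .$$

By (9), $K^f$ is block diagonal. Its blocks have trace $-P$ and $(E,\tau)$ entries $PB\omega\sin\theta_i$.

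**Reduction to a Hurwitz problem.** Write a multiplier as $\lambda=(2+\nu)/(2-\nu)$, so that $|\lambda|<1$ means $\operatorname{Re}\nu<0$. With $\Sigma=I-N/2$, the numbers $\nu$ are the eigenvalues of $(\Sigma+Z/2)^{-1}(N+Z)$. Conjugation by $\Sigma$ turns this matrix into

$$N+\Sigma(\Sigma+Z/2)^{-1}Z .$$

The factor in front of $Z$ tends to $I$. We absorb it into $K_\varepsilon$ and $U_\varepsilon$, which leaves their limits unchanged. The characteristic polynomial is then

$$
\det(\nu-N-\varepsilon K_\varepsilon)+\ell\,\mathcal N(\nu),\qquad
\mathcal N=-W_\varepsilon\operatorname{adj}(\nu-N-\varepsilon K_\varepsilon)\,U_\varepsilon .
$$

We have $\operatorname{adj}(\nu-N)=\nu^3I+\nu^2N$. Hence the two lowest coefficients of the determinant are $O(\varepsilon^2)$, and those of $\mathcal N$ are $O(\varepsilon)$. Since $\varepsilon=o(\ell)$, the polynomial is

$$
\nu^4+\ell(b_3+o(1))\nu^3+\ell(b_2+o(1))\nu^2+\ell\varepsilon(b_1+o(1))\nu+\ell\varepsilon(b_0+o(1)). \tag{11}
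$$

The numbers $b_k$ depend only on the limits $K,U,W$. Moreover, $b_1$ and $b_0$ are linear in $K$, so we can compute them term by term.

**The coefficients.** In the coordinates $(\delta x_i,\delta\dot x_i)$ at $t_0$,

$$
N_i=h\begin{pmatrix}v\\ \mp g_0\end{pmatrix}\begin{pmatrix}\pm g_0&v\end{pmatrix},\qquad
U_i=\mp\begin{pmatrix}c_c\\k_c\end{pmatrix},\qquad
W_i=\pm\begin{pmatrix}1&0\end{pmatrix}.
$$

The term $jU\,dJ/J$ does not affect $\mathcal N$. Indeed, $\mathcal N$ is the determinant of the matrix bordered by $U$ and $W$, and column operations remove this term.

The derivative $DU$ has two parts, one at fixed $t_m$ and one due to the change of $t_m$.

*First part.* At fixed $t_m$ the derivative is block diagonal. Its blocks have zero trace, because $U_i$ is a constant vector field written in area-preserving coordinates. The energy component of $U_i$ is $\mp(k_c\dot x_i-c_c\ddot x_i)$, and its $\tau_i$-derivative is $-k_cg_0\pm c_cg_1v$. Put

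$$\zeta_i=h\big[PB\omega\sin\theta_i+j(-k_cg_0\pm c_cg_1v)\big].$$

Up to terms $O(\varepsilon)\nu^2+O(\varepsilon^2)$, the block diagonal part of $K$ gives

$$
\begin{aligned}
\mathcal N={}&\big[c_c\nu+hv(\kappa+\gamma)\big](\nu^2+\varepsilon P\nu+\varepsilon\zeta_2)\\
&+\big[c_c\nu+hv(\kappa-\gamma)\big](\nu^2+\varepsilon P\nu+\varepsilon\zeta_1).
\end{aligned}\tag{12}
$$

*Second part.* We have $dt_m=Q/(2g_0)$, with $Q_i=\pm(0\ \ 1)$. By the variational equation, the derivative of $U$ with respect to $t_m$ is the vector $Y$ with $Y_i=\pm(k_c,-g_1c_c)^{\mathsf T}$.

Let $\mathcal R=(\nu-N)^{-1}$, with blocks $\mathcal R_i=\nu^{-1}I+\nu^{-2}N_i$. The rank-one term $\varepsilon jYQ/(2g_0)$ adds to $\mathcal N$ the quantity

$$
\begin{aligned}
&\frac{\varepsilon j\nu^4}{2g_0}\big[(W\mathcal RU)(Q\mathcal RY)-(W\mathcal RY)(Q\mathcal RU)\big]\\
&\qquad=\frac{\varepsilon j\nu^4}{2g_0}\det(\mathcal R_1+\mathcal R_2)\det(U_1,Y_1)\\
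&\qquad=\frac{2\varepsilon j}{g_0}\,(k_c^2+g_1c_c^2)\,(\nu^2+h^2v^2g_0^2).
\end{aligned}
$$

Its constant term cancels the terms containing $j$ in the constant term of (12). We obtain

$$
\begin{aligned}
b_3&=2c_c,\qquad b_2=2hv\kappa,\\
b_1&=2h\big[v\kappa P+c_cPB\omega\sin\theta\cos\tfrac\psi2-jk_c\gamma\big],\\
b_0&=2h^2vPB\omega\big[\kappa\sin\theta\cos\tfrac\psi2+\gamma\cos\theta\sin\tfrac\psi2\big].
\end{aligned}
$$

Thus $b_3,b_2,b_0>0$. Using (10),

$$
b_1b_2-b_0b_3=4h^2vPk_c^2\Big[v^3-rg_0B\sin\tfrac\psi2\,(\sin\theta+r\omega\cos\theta)\Big].
$$

The third Hurwitz determinant of (11) is $\varepsilon\ell^3b_3\,(b_1b_2-b_0b_3+o(1))$. Under (8), this determinant and all coefficients are positive, so all roots lie in the open left half-plane.

Under the opposite inequality the determinant is negative. It is non-negative whenever all roots lie in the closed left half-plane, so some root has positive real part. This proves Theorem 2 and completes the proof of Theorem 1. ∎

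Changing the stop can therefore destabilize this impacting solution, but cannot remove it. Nor are impacting attractors confined to distances near the grazing of a non-impacting attractor. For Duffing oscillators with $0<\varphi_n\le2\alpha_n$, the right side of (8) tends to zero as $d\to0$, while $v$ tends to a positive limit. Every fixed stop thus leaves an impacting attractor at each sufficiently small fixed distance, once $\varepsilon$ is small.

## 5. Conclusions

For weak damping and forcing, soft impacts bring every solution to one periodic state when $d<d_*(\varphi)$. This holds for any stop and any number of attractors of the uncoupled pair. The threshold is sharp, and it can lie strictly below the one obtained by following non-impacting attractors alone. Between the two thresholds there is an impacting solution, whose stability depends on the stop only through $c_c/k_c$.

The results have three limitations.

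- The admissible range of $\varepsilon$ is not computed, so the theorems do not certify the particular value $c=0.05$ simulated in [4].
- The bi-linear examples of [4] have $\omega<\omega_0$ and lie outside our regime.
- When the solution of Theorem 2 is unstable, we do not decide whether other impacting attractors exist.
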